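# The Zero-Rate Threshold for Bit-Flipping Adversaries with Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest fraction of bit flips that can be corrected at positive rate when the adversary sees the transmission with a delay of $d$ bits. The adversary knows the message and is computationally unbounded, and the encoder and decoder share no key. For every $d\ge1$, the capacity is positive if and only if the fraction of flips is below $\frac12-\frac1{6d}$. In particular, one bit of delay moves the threshold from the Plotkin point $\frac14$ to $\frac13$. The codes use an overlay of artificial noise which the adversary can increase but cannot remove. The threshold depends on how fast the error must vanish: for exponentially small error it is exactly $\frac12-\frac1{4d}$. We also show that the capacity tends to that of the binary symmetric channel as $d$ grows.

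## I. Introduction

A jammer that listens to a transmission needs time to react to it. The simplest model is a binary channel in which an adversary may flip $pn$ of $n$ bits, but must decide on bit $i$ knowing only bits $1,\dots,i-d$. The first question about this channel is its *zero-rate threshold*, the value of $p$ at which the capacity becomes zero.

Earlier work can be sorted by what the adversary sees. If it sees the whole codeword, the threshold is $\frac14$ by the Plotkin bound [1]. If it sees nothing, the capacity is $1-h(p)$ and the threshold is $\frac12$ [2]. If it sees the past and the current bit ($d=0$), the converse of Dey, Jaggi, Langberg and Sarwate [3] and the codes of Chen, Jaggi and Langberg [4] give the capacity, and the threshold is again $\frac14$. A delay proportional to $n$ restores the capacity $1-h(p)$ [5].

For bounded delay, the closest work concerns erasures. Dey et al. [6] showed that one bit of delay raises the erasure capacity from $1-2p$ to $1-p$, using a stochastic encoder with several noise levels. An erasing adversary cannot alter the bits that it lets through, so their decoder does not apply to flips. To our knowledge, the threshold for flips was known only to lie in $[\frac14,\frac12]$, for every fixed $d\ge1$.

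We settle this question by means of the *overlay codes* that Graves, Beemer, Kliewer, Kosut and Yu [7] introduced for keyless authentication over Gaussian channels. There, the message selects a level of artificial noise for each coordinate. The levels are arranged so that every forgery requires removing noise, and the decoder checks the noise on each set of coordinates with a common level.

In [7] the noise persists because the adversary's observation is imperfect. Here it persists because the observation is late. For example, let $d=1$ and write bits as $\pm1$. Suppose that a coordinate has mean $a$ under one message and mean $a'$ under another, with $|a'|\ll|a|$. The flip is chosen before the bit is seen, so it can only shrink the mean in absolute value. To make the two messages look alike, the adversary must almost randomize the cleaner bit, at a cost of half a flip.

If each message is the cleaner one on half of the coordinates, this argument only recovers $\frac14$. Two further ideas take it beyond that point.

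- When $d\ge2$, we place a second overlay, with its levels reversed, on the parities of each block of $d$ bits. Each message is then the cleaner one in some respect on almost every block.
- At the end of the codeword, the levels follow a random path in a tree. The adversary cannot cheaply make a forgery follow the same path, and once two paths separate, the same message stays the cleaner one throughout.

Section II gives the model and Section III the results. Section IV discusses what remains open, and Section V concludes. Complete proofs are in the appendices.

## II. Model and Notation

### A. Notation

Bits take values in $\{\pm1\}$, and products of vectors are coordinate-wise. We write $X^i=(X_1,\dots,X_i)$. The logarithm $\log$ is binary and $h$ is the binary entropy function. For vectors on a common index set, $\langle u,v\rangle$ is the *average* of $u_tv_t$ over that set.

### B. Model

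The encoder maps a message $m\in\mathcal M$ to $X\in\{\pm1\}^n$ using private randomness. An adversary with delay $d$ chooses $S_i\in\{\pm1\}$ as a function of $m$, $X^{i-d}$ and its own coins. At most $pn$ of the $S_i$ may equal $-1$, where $0<p<\frac12$. The decoder receives $Y=X\cdot S$. The code is public, and there is no feedback or shared randomness.

### C. Operational Parameters

**Definition 1 (Code and rate).** A *code* is a stochastic encoder together with a decoder $\hat m$. Its *rate* is $\frac1n\log|\mathcal M|$.

**Definition 2 (Error probability).** The *error probability* is the maximum of $\Pr(\hat m(Y)\ne m)$ over all messages and all adversaries.

Because of the maximum over messages, giving $m$ to the adversary is no additional assumption.

**Definition 3 (Capacity).** $C_d(p)$ is the supremum of the rates achievable with error probability tending to zero.

For comparison, the causal capacity found in [3], [4] can be written as
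$$C_0(p)=\inf\left\{\alpha(1-h(q)) : 0<\alpha<1,\ 0\le q\le\tfrac12,\ \alpha q+\tfrac{1-\alpha}4<p\right\}. \tag{1}$$
It is zero for $p\ge\frac14$.

## III. Results

We build the code in two steps and then show that each step reaches the best possible threshold.

Divide the transmission into $N$ blocks of $d$ bits, ignoring $O(1)$ leftover bits. In the constructions, $X_t,S_t,Y_t\in\{\pm1\}^d$ denote blocks, and $D=2^d$. The encoder draws each block afresh from a law
$$P_{a,b}(x)=2^{-d}\Big(1+a\sum_i x_i+b\sum_{|I|\ge2}\prod_{i\in I}x_i\Big),\qquad |a|,|b|\le\tfrac1{4D},$$
where $I\subseteq\{1,\dots,d\}$. Each bit has mean $a$, each parity of two or more bits has mean $b$, and $P_{a,b}\ge2^{-d-1}$. Define
$$\varphi(s)=\sum_i s_i,\qquad \psi(s)=\sum_{|I|\ge2}(-1)^{|I|}\prod_{i\in I}s_i .$$
Both are bounded in absolute value by $D$. The pattern $S_t$ is determined before any bit of $X_t$ is seen. Hence, given the earlier blocks and the adversary's coins,
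$$\mathbb E\,\varphi(Y_t)=a\,\varphi(S_t),\qquad \mathbb E\,\psi(Y_t)=b\,\psi(S_t). \tag{2}$$
Expanding $\prod_i(1-s_i)\ge0$ gives
$$\varphi(s)\le1+\psi(s). \tag{3}$$

We call $\varphi(S_t)$ the adversary's *saving* on block $t$. It is twice the number of flips saved relative to randomizing the block. The budget forces
$$\frac1N\sum_t\varphi(S_t)\ge d(1-2p)-o(1). \tag{4}$$
By (2) and (3), an adversary that suppresses the means of the bits saves nothing on average. One that suppresses the means of the parities saves at most $1$ per block.

For $\epsilon\in(0,1)$, fix
$$K=J=\lceil 20D/\epsilon\rceil,\qquad \rho=\frac{\epsilon}{20D},\qquad \delta=\frac{\epsilon}{100K^2}.$$

**Definition 4 (Balanced overlay).** An *overlay* on a set $\mathcal B$ of blocks assigns a level $f_t(m)\in\{1,\dots,K\}$ and a sign $c_t(m)$ to each $m\in\mathcal M$ and $t\in\mathcal B$. It is *balanced* if, for all $m\ne m'$,

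- $f_t(m)>f_t(m')$ on at most half of $\mathcal B$, and
- $f_t(m)=f_t(m')$ on at most a fraction $2/K$ of $\mathcal B$.

The *cells* of $(m,m')$ are the at most $4K^2$ sets obtained by partitioning $\mathcal B$ according to $(f_t(m),c_t(m),f_t(m'),c_t(m'))$.

**Code Construction 5.** Suppose a balanced overlay is given. In block $t\in\mathcal B$, send a sample of $P_{a,b}$ with
$$a_t(m)=c_t(m)\rho^{f_t(m)},\qquad b_t(m)=c_t(m)\rho^{K+1-f_t(m)}.$$
For $I\subseteq\mathcal B$, the decoder computes
$$\Phi_I(m)=\frac1N\sum_{t\in I}\frac{\varphi(Y_t)}{a_t(m)},\qquad \Psi_I(m)=\frac1N\sum_{t\in I}\frac{\psi(Y_t)}{b_t(m)}.$$
Message $m$ *passes the detector* if, for every $m'\ne m$ and every cell $I$ of $(m,m')$,
$$|\Phi_I(m)|,\ |\Psi_I(m)|\le\frac{D|I|}N+\delta,\qquad \Phi_I(m)\le\frac{|I|}N+\Psi_I(m)+2\delta. \tag{5}$$

The first condition says that no noise has been removed, and the second is (3). The statistic $\Phi_{\mathcal B}(m)$ estimates the saving on the hypothesis that $m$ was sent. Testing each candidate against each competitor follows [2].

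**Lemma 6.** If two distinct messages pass the detector, then each satisfies $\Phi_{\mathcal B}\le\frac{|\mathcal B|}{2N}+\frac\epsilon3$.

**Theorem 7.** If $p<\frac12-\frac1{4d}$, there are codes of positive rate with error probability $e^{-\Omega(n)}$.

*Proof sketch.* Both proofs are in Appendix A. Let $\mathcal B$ contain all blocks. By (4), the true message shows a saving above $\frac12$ per block. By Lemma 6, no other message can then pass the detector. ∎

For $d=1$ this is still the Plotkin point. To improve on it, we make one of the two messages the cleaner one throughout a final segment. As in the layered construction of [7], the comparison is decided at the first place where two sequences differ. Our sequences are private random digits, each tied to the message by a watermark too faint for the adversary to identify. The hiding of the watermark is a form of Wyner's soft covering [8].

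**Code Modification 8.** Let $N=3JL$. Use Code Construction 5 on the *body* $\mathcal B$, which consists of the first $2N/3$ blocks. Divide the remaining *tail* into $J$ chunks of $L$ blocks.

Fix a constant $\Lambda\ge2D/\delta$. With $\Pi_1=1$, define recursively
$$B_j=\Lambda^{\Pi_j+1},\qquad Z_j=\lceil e^{3dB_j^2}\rceil,\qquad \Pi_{j+1}=\Pi_jZ_j .$$
For a sequence $k=(k_1,\dots,k_J)$ with $k_j\in\{1,\dots,Z_j\}$, let $A_j(k)=\Lambda^{i}$, where $i\in\{1,\dots,\Pi_j\}$ is the lexicographic rank of $(k_1,\dots,k_{j-1})$. Thus $\Lambda\le A_j(k)\le B_j/\Lambda$. For each block $t$ of chunk $j$, the codebook contains signs $c_t(m)$ and $w_t(m,z)$, $1\le z\le Z_j$.

*Encoder.* Draw $k$ uniformly and privately. In block $t$ of chunk $j$, send a sample of $P_{a,b}$ with
$$a=\frac{A_j(k)+B_j\,w_t(m,k_j)}{\sqrt L},\qquad b=\rho\,c_t(m).$$
These values are admissible for large $n$.

*Decoder.* Put $u_0(m)=\Phi_{\mathcal B}(m)$. With inner products taken over chunk $j$, put
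$$u_j(m)=\frac{\langle c(m),\psi(Y)\rangle}{\rho},\quad v_j(k)=\frac{\sqrt L\,\langle 1,\varphi(Y)\rangle}{A_j(k)},\quad W_j(m,z)=\frac{\sqrt L\,\langle w(m,z),\varphi(Y)\rangle}{B_j}.$$
The messages that have become visible by the end of chunk $j$ form the list
$$\mathcal L_j=\{m:|u_i(m)|>\delta\text{ for some }0\le i\le j\}.$$
Call $(m,k)$ *plausible* if the following hold.

1. The message $m$ passes the detector.
2. For all $j$, $|v_j(k)|\le2D$ and $v_j(k)\le1+u_j(m)+3\delta$.
3. For all $j$, $|W_j(m,k_j)-v_j(k)|\le4\delta$, and $|W_j(m',k_j)|\le3\delta$ for every $m'\in\mathcal L_{j-1}\setminus\{m\}$.
4. $u_0(m)+\frac1{3J}\sum_jv_j(k)\ge\frac13+\epsilon$.

Output a message that belongs to a plausible pair, if there is one.

**Theorem 9.** If $p<\frac12-\frac1{6d}$, then $C_d(p)>0$.

*Proof sketch.* The proof is in Appendix A. Suppose two messages are plausible, and consider the one with the larger digit sequence. If neither message is visible in the body, its saving per block is about $0$ in the body and at most about $1$ in the tail. Otherwise its saving is at most about $\frac12$ in the body and about $0$ in the tail. In both cases the average is at most about $\frac13$, which violates condition 4. ∎

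Neither threshold can be improved.

**Theorem 10.**

(a) If $p>\frac12-\frac1{4d}$, then $C_d(p)\le\max\{0,\ 6(\frac12-\frac1{6d}-p)\}$.

(b) Suppose that $p\ge\frac12-\frac1{4d}$ and $R>0$, or that $d=1$ and $R>C_0(p)$. There is a constant $c$ such that, for large $n$, every code of rate at least $R$ has error probability at least $\exp(-(\log n)^c)$.

*Proof sketch.* The proof is in Appendix B. Randomizing all but every $d$-th bit reduces the problem to $d=1$. The adversary then runs a second copy of the encoder, coupled to the true one so that the output is equally well explained by either. A Ramsey argument shows that the two explanations cost about the same, except where both copies are nearly uniform. If such positions are numerous, the adversary instead randomizes the others. For (b), nearly uniform positions can be split into $O(\log n)$ levels, at a quasi-polynomial loss in the probability of success. ∎

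Theorems 7, 9 and 10 together give the main result.

**Theorem 11.** For every $d\ge1$,
$$C_d(p)>0\quad\Longleftrightarrow\quad p<\frac12-\frac1{6d}.$$
Positive rate with exponentially small error is possible if and only if $p<\frac12-\frac1{4d}$.

Fresh noise in each block also removes the need for the linear delay assumed in [5].

**Theorem 12.** $\lim_{d\to\infty}C_d(p)=1-h(p)$.

The proof is in Appendix C. It follows that every delay tending to infinity with $n$ gives capacity $1-h(p)$.

## IV. Discussion & Future Directions

### A. Comparison with erasures

One bit of delay makes an erasing adversary no stronger than random noise [6]. For flips, no bounded delay does this for all $p$. Moreover, by Theorem 10(b), one bit of delay gives no rate above $C_0(p)$ if the error must be exponentially small. The gain from $\frac14$ to $\frac13$ therefore requires slowly vanishing error.

### B. Rates below the threshold

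We have not determined $C_d(p)$ where it is positive. The best decay of the error between the two thresholds is also open, since our codes are far from the bound of Theorem 10(b).

### C. Implementation

The decoder searches over all messages, and the constants $Z_j$ form a tower of exponentials. Efficient codes with moderate block length would require a different treatment of the tail.

## V. Conclusion

Against a bit-flipping adversary with delay $d$, communication at positive rate is possible exactly when $p<\frac12-\frac1{6d}$. Delay prevents the adversary from cancelling artificial noise, and an overlay of noise levels turns this into a lower bound on the cost of a forgery.

## Appendix A: Lemma 6 and Theorems 7 and 9

### A. Technical lemmas

The first lemma is the usual Johnson bound.

**Lemma 13.** Let $z,z_1,z_2,\dots$ have entries in $[-1,1]$, with $|\langle z_i,z_j\rangle|\le\beta^2/2$ for $i\ne j$. Then at most $2/\beta^2$ indices satisfy $|\langle z_i,z\rangle|\ge\beta$.

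*Proof.* Given $\ell$ such indices, sum their vectors with signs that make each inner product with $z$ positive. Cauchy–Schwarz gives $\ell^2\beta^2\le\ell+\ell^2\beta^2/2$. ∎

Put $\xi=\delta\rho^K/D$.

**Lemma 14.** There is $R_0=R_0(d,\epsilon)>0$ such that, for $R\le R_0$, every fixed $\Lambda$ and all large $n$, some codebook with $\lceil2^{nR}\rceil$ messages has the following properties.

- (P1) The overlay is balanced.
- (P2) In each of the following families, distinct members have inner product at most $\xi^2/2$ in absolute value:
  - $\{\rho^K/a(m)\}_m$ on the body;
  - $\{c(m)\}_m$ on each chunk;
  - $\{w(m,z)w(m',z)\}_z$ on each chunk, for each $m\ne m'$.
- (P3) On each chunk, $|\langle w(m,z),w(m,z')\rangle|\le L^{-1/3}$ for all $m$ and $z\ne z'$.

*Proof.* Take twice as many messages and draw all levels and signs independently and uniformly. The fractions in (P1) have means $\frac12-\frac1{2K}$ and $\frac1K$. Each inner product in (P2) averages at least $L$ independent centered terms in $[-1,1]$.

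By Hoeffding's inequality, each of these conditions fails with probability at most $2e^{-cn}$, where $c>0$ depends only on $d$ and $\epsilon$. For fixed $\Lambda$ there are $O(2^{2nR})$ conditions, so all hold with high probability when $R_0$ is small. Each message violates (P3) with probability $o(1)$, so with high probability we can keep half of the messages. ∎

### B. Proof of Lemma 6

Let $m\ne m'$ both pass, and let $I$ be one of their cells. The ratios $a_t(m')/a_t(m)$ and $b_t(m')/b_t(m)$ are constant on $I$. We apply (5) in three cases.

- If $f(m)<f(m')$ on $I$, then $|\Phi_I(m)|\le\rho|\Phi_I(m')|\le\rho(D|I|/N+\delta)$.
- If $f(m)>f(m')$, then $|\Psi_I(m)|\le\rho|\Psi_I(m')|$. Hence $\Phi_I(m)\le|I|/N+\rho(D|I|/N+\delta)+2\delta$.
- If $f(m)=f(m')$, then $\Phi_I(m)\le D|I|/N+\delta$.

Summing over the cells and using balance,
$$\Phi_{\mathcal B}(m)\le\frac{|\mathcal B|}{2N}+\rho D+\frac{2D}K+12K^2\delta\le\frac{|\mathcal B|}{2N}+\frac\epsilon3 .$$
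The same argument applies to $m'$. ∎

### C. Proof of Theorem 7

Let $m$ be sent. For fixed $I$, (2) shows that $N\Phi_I(m)-\sum_{t\in I}\varphi(S_t)$ is a sum of martingale differences bounded by $2D\rho^{-K}$. The same holds for $\Psi_I$. Apply Azuma's inequality and a union bound over $I=\mathcal B$ and the cells of all pairs $(m,m')$. If $R$ is small in terms of $d$ and $\epsilon$, then with probability $1-e^{-\Omega(n)}$ all these sets satisfy
$$\Big|\Phi_I(m)-\frac1N\sum_{t\in I}\varphi(S_t)\Big|\le\delta,\qquad \Big|\Psi_I(m)-\frac1N\sum_{t\in I}\psi(S_t)\Big|\le\delta. \tag{6}$$
By (3), $m$ then passes the detector.

Choose $\epsilon$ with $d(1-2p)\ge\frac12+3\epsilon$. Take a balanced overlay on all blocks, which exists by the proof of Lemma 14. Decode to a message that passes the detector and has $\Phi_{\mathcal B}\ge\frac12+\epsilon$. The true message qualifies by (4) and (6), and it is unique by Lemma 6. ∎

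### D. Proof of Theorem 9

Choose $\epsilon$ with $d(1-2p)\ge\frac13+3\epsilon$. Choose $R>0$ small enough for Lemma 14 and for (6). This choice does not depend on $\Lambda$.

*(At most one message is plausible.)* Suppose $(m,k)$ and $(m',k')$ are plausible, with $m\ne m'$ and $k\ge k'$ lexicographically. Let $j_0$ be the first index with $k_j\ne k'_j$. Let $j_1\ge0$ be the first index for which $\mathcal L_{j}$ contains $m$ or $m'$. Set either index to $J+1$ if it does not exist.

- If $j>j_0$, then $A_j(k)\ge\Lambda A_j(k')$. Hence $|v_j(k)|\le|v_j(k')|/\Lambda\le\delta$.
- If $j_1<j<j_0$, then $k_j=k_j'$ and $v_j(k)=v_j(k')$. One of the two messages, say $\tilde m$, lies in $\mathcal L_{j-1}$. Condition 3 for the other message gives $|W_j(\tilde m,k_j)|\le3\delta$. Condition 3 for $\tilde m$ then gives $|v_j(k)|\le7\delta$.
- If $1\le j<j_1$, then $|u_j(m)|\le\delta$. Condition 2 gives $v_j(k)\le1+4\delta$.

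These cases cover every chunk other than $j_0$ and $j_1$, and on those two $v_j(k)\le2D$.

If $j_1=0$, Lemma 6 bounds the left side of condition 4 for $(m,k)$ by
$$\frac13+\frac\epsilon3+\frac{7\delta}3+\frac{2D}{3J}.$$
If $j_1\ge1$, then $u_0(m)\le\delta$, and the bound is
$$\delta+\frac{1+4\delta}3+\frac{4D}{3J}.$$
Both are less than $\frac13+\epsilon$, a contradiction.

*(The adversary cannot align its flips with the watermark.)* Now let $(m,k)$ be the true pair. Implied constants below depend only on $d$ and $\epsilon$. By Lemma 13 and (P2), $|\mathcal L_j|\le2(J+1)/\xi^2$ for every received word.

Fix $j$. Condition on the adversary's coins, on $k_1,\dots,k_{j-1}$, and on all blocks before chunk $j$. This fixes $A_j=A_j(k)$ and $\mathcal L_{j-1}$, and leaves $k_j$ uniform. Call a digit $z$ *exposed* if, on chunk $j$,
$$|\langle w(m,z),\varphi(S)\rangle|>\delta/B_j\quad\text{or}\quad |\langle w(m,z)w(m',z),\varphi(S)\rangle|>\delta\ \text{ for some }m'\in\mathcal L_{j-1}\setminus\{m\}.$$
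By Lemma 13, (P2) and (P3), only $O(B_j^2)$ digits are exposed once $n$ is large. Under our conditioning, the set of exposed digits is a function of the bits transmitted in chunk $j$.

Consider a reference experiment in which the term $B_jw_t(m,k_j)$ is omitted from the encoder. There $k_j$ is independent of those bits, so it is exposed with probability $O(B_j^2/Z_j)$.

Each reference block has probabilities at least $2^{-d-1}$, and $\sum_x2^{-d}\varphi(x)^2=d$. The likelihood ratio of the true experiment to the reference therefore has second moment at most $(1+2dB_j^2/L)^L\le e^{2dB_j^2}$. By Cauchy–Schwarz,
$$\Pr(k_j\text{ is exposed})\le\Big(e^{2dB_j^2}\,O(B_j^2/Z_j)\Big)^{1/2}=O(1/\Lambda).$$

*(The true pair is plausible.)* Let $\bar\varphi_j$ and $\bar\psi_j$ be the averages of $\varphi(S_t)$ and $\psi(S_t)$ over chunk $j$. By (2), for $m'\in\mathcal L_{j-1}\cup\{m\}$,
$$\begin{aligned}
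u_j(m)&=\bar\psi_j+e_1,\\
v_j(k)&=\bar\varphi_j+\tfrac{B_j}{A_j}\langle w(m,k_j),\varphi(S)\rangle+e_2,\\
W_j(m',k_j)&=\langle w(m,k_j)w(m',k_j),\varphi(S)\rangle+\tfrac{A_j}{B_j}\langle w(m',k_j),\varphi(S)\rangle+e_3(m').
\end{aligned}$$
Given $k_j$, each error term is a sum of martingale differences. The first has second moment at most $D^2/(\rho^2L)$, and the others at most $D^2/\Lambda^2$. There are $O(1)$ of them. By Chebyshev's inequality, all are at most $\delta$ in absolute value, except with probability $O(\Lambda^{-2})+o(1)$.

Suppose this holds and $k_j$ is not exposed. Since $A_j\ge1$ and $DA_j/B_j\le\delta$,
$$|u_j(m)-\bar\psi_j|\le\delta,\qquad |v_j(k)-\bar\varphi_j|\le2\delta,\qquad |W_j(m,k_j)-\bar\varphi_j|\le2\delta,$$
and $|W_j(m',k_j)|\le3\delta$ for $m'\in\mathcal L_{j-1}\setminus\{m\}$. Together with (3), these bounds give conditions 2 and 3. Condition 1 follows from (6), and condition 4 follows from (4), (6) and the bound on $v_j(k)$.

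The error probability is thus $O(1/\Lambda)+o(1)$, uniformly over messages and adversaries. Since $R$ does not depend on $\Lambda$, letting $\Lambda$ grow sufficiently slowly with $n$ proves the theorem. ∎

## Appendix B: Theorem 10

### A. Reduction to one bit of delay

Call the $N=\lfloor n/d\rfloor$ positions $d,2d,\dots$ *live*. The adversary multiplies every other position by an independent fair sign. The resulting outputs are independent of the message, the codeword and the live outputs, so they may be treated as coins of the decoder. The flip at a live position may depend on all earlier live bits.

Put $p_1=\frac12-d(\frac12-p)$, so that $pn=\frac{n-N}2+p_1N+O(1)$. It suffices to bound from below the probability that the decoder errs while at most $p'N$ live bits are flipped, for some constant $p'<p_1$. The adversary stops if its budget runs out, which lowers this probability by only $e^{-\Omega(n)}$.

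From now on, $X$ and $Y$ denote the live bits. For a code of rate at least $R$, put $r=dR$, keep $\lceil2^{rN}\rceil$ messages, and let $M$ be uniform on them. Define
$$\mu_i=\mathbb E[X_i\mid M,X^{i-1}].$$
Given $\epsilon,\theta\in(0,\frac13)$, call a number *faint* if its absolute value is less than $\theta$.

### B. Technical lemmas

We first realize bits of all possible means on one probability space. Let $\omega$ consist of a Poisson process of rate $\frac12$ on $[0,\infty)$ and an independent fair sign $F(0)$. For $0<|a|\le1$, put
$$F(a)=\operatorname{sgn}(a)\,(-1)^{\#\{\text{points in }[0,\ln(1/|a|)]\}}.$$
Then $\mathbb EF(a)=a$. If $|a|\ge|a'|$ and $a\ne0$, the product $F(a)F(a')$ is independent of $F(a)$ and has mean $a'/a$. Denote this mean by $\kappa(a,a')=\kappa(a',a)$, and put $\kappa(0,0)=0$. The kernel $\kappa$ is positive semidefinite, because it is the Gram kernel of the variables $F(a)\mathbb 1\{a\ne0\}$.

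For a pair $(a,a')$, write $\kappa=\kappa(a,a')$ and let
$$\zeta=\begin{cases}\mathbb 1\{\kappa>0\}&\text{if both are faint},\\ \min\{1,(1+\kappa)/\epsilon\}&\text{otherwise.}\end{cases}$$
The *common output* of the pair is $F$ evaluated at the member of smaller absolute value, times an independent sign of mean $\zeta$. In a tie, either $a=a'$ or $\zeta=0$, so the rule is symmetric.

The product of the common output and $F(a)$ is independent of $F(a)$. Its mean is
$$g(a,a')=\begin{cases}\zeta&\text{if }|a|\le|a'|,\\ \zeta\kappa&\text{otherwise.}\end{cases}$$
Let $\Delta(a,a')=0$ if both are faint, and $\Delta(a,a')=g(a,a')-g(a',a)$ otherwise. Then
$$2g(a,a')\ge1-\mathbb 1\{\text{both faint}\}-\epsilon+\kappa(a,a')+\Delta(a,a'). \tag{7}$$
Indeed, if both are faint then $g\ge\max\{\kappa,0\}$. Otherwise $g(a,a')+g(a',a)=\zeta(1+\kappa)\ge1+\kappa-\epsilon$.

The next lemma is a form of Komlós's principle [9]. Combining that principle with Ramsey's theorem in a Plotkin bound is due to [10].

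**Lemma 15.** There is an integer $\Gamma$, with $\ln\Gamma$ polynomial in $1/\epsilon$ and $\ln(1/\theta)$, such that the following holds. Among any $\Gamma$ vectors of equal length with entries in $[-1,1]$, there are two for which the coordinate averages satisfy $\bar\kappa\ge-\epsilon$ and $|\bar\Delta|\le2\epsilon$.

*Proof.* Partition $[-1,1]$ into classes. One class is $\{|a|<\epsilon\theta/2\}$. The others are intervals on which the sign and faintness are constant and $\ln|a|$ varies by at most $\epsilon^2/6$. This requires $Q=O(\epsilon^{-2}\ln\frac1{\epsilon\theta})$ classes.

Unless both arguments are faint, $\Delta=\zeta(1-\kappa)\operatorname{sgn}(|a'|-|a|)$. For fixed signs this is a $(3/\epsilon)$-Lipschitz function of $\ln|a'/a|$. If one argument lies in the first class and the other is not faint, then $|\kappa|\le\epsilon/2$ and $\zeta=1$. Hence replacing each argument by a representative of its class gives an antisymmetric kernel $\Delta'$ with $|\Delta'-\Delta|\le\epsilon$ and $|\Delta'|\le2$.

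For the $j$-th vector $a^j$, define arrays indexed by a coordinate $i$ and a class $q$:
$$U_j(i,q)=\mathbb 1\{a^j_i\in q\},\qquad V_j(i,q)=\Delta'(q,a^j_i).$$
Use the inner product that averages over $i$ and sums over $q$. Then $\|U_j\|=1$ and $\|V_j\|\le2\sqrt Q$, and $\langle U_j,V_k\rangle$ is the average of $\Delta'(a^j_i,a^k_i)$.

Let $\ell=\lceil4Q/\epsilon^2\rceil$. Color each pair $j<k$ by $\lfloor\ell\langle U_j,U_k\rangle\rfloor$ and by whether $\langle U_j,V_k\rangle$ is above $\epsilon$, below $-\epsilon$, or neither. With $\Gamma=(3\ell+3)^{(3\ell+3)(2\ell+1)}$, Ramsey's theorem gives a monochromatic set of $2\ell+1$ indices.

Let $U$ and $U'$ be the averages of the first $\ell$ and the last $\ell$ of its arrays $U_j$, and let $V$ be its middle array $V_j$. The first part of the color gives $\|U-U'\|^2\le4/\ell$, so $|\langle U-U',V\rangle|\le2\epsilon$. By antisymmetry, either of the colors "above" and "below" would make this quantity exceed $2\epsilon$. Thus every pair in the set has $|\bar\Delta|\le2\epsilon$.

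Finally, $\kappa$ is positive semidefinite and at most $1$. Some pair in the set therefore has $\bar\kappa\ge-1/(2\ell)\ge-\epsilon$. ∎

The following attack extends the babble-and-push attack of [3] to an adversary that cannot see the current bit.

**Lemma 16.** Suppose the first $t<N$ bits are flipped independently with a fixed probability. Let $E$ be an event determined by $(M,X,Y^t)$, with $\Pr(E)\ge\eta$. Assume that on $E$

- at most a fraction $\tau$ of $\mu_{t+1},\dots,\mu_N$ are faint, and
- the posterior probability of $M$ given $Y^t$ is at most $\pi$.

Then the attack can be continued with delay one so that, with probability at least
$$\frac{\eta^3}{18\Gamma^2}-\pi-e^{-\epsilon^2(N-t)/2},$$
the decoder errs and at most $(\frac{1+\tau}4+2\epsilon)(N-t)$ further bits are flipped.

*Proof.* Given $Y^t$, draw independent copies of $(M,X^t)$ from the posterior. Take independent $\omega_{t+1},\dots,\omega_N$, shared by all copies. Continue each copy by setting $X_i=F_{\omega_i}(\mu_i)$, where $\mu_i$ is computed from that copy's message and past. Each copy has the correct joint law with $Y^t$, and the copies are exchangeable. For $i>t$, let $Y_i$ be the common output of the means $\mu_i,\mu_i'$ of the first two copies.

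An adversary can produce this joint law, with the true transmission as the first copy. After seeing $X^t$ it knows $Y^t$, and it samples $(M',X'^t)$. At time $i>t$ it knows $\mu_i$ and $\mu_i'$, and it draws $S_i$ with mean $g(\mu_i,\mu_i')$. After seeing $X_i$, it samples $X_i'$ from its conditional law in the coupling given $(X_i,S_i)$. The laws agree because, in the coupling, $X_iY_i$ is independent of $X_i$ given the past.

Call two copies *good* if both satisfy $E$ and their vectors $(\mu_i)_{i>t}$ satisfy the conclusion of Lemma 15. Among $\lceil2\Gamma/\eta\rceil$ copies, the expected fraction satisfying $E$ is at least $\eta$. With probability at least $\eta/2$, at least $\Gamma$ of them do, and then some pair is good. By exchangeability, the first two copies are good with probability at least $\eta^3/(9\Gamma^2)$.

Requiring also $M\ne M'$ removes probability at most $\pi$. On the remaining event, the decoder is wrong for at least one copy. This event and the joint law with $Y$ are symmetric in the two copies, so the decoder is wrong for the first on at least half of it.

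For a good pair, (7) shows that the average of $g(\mu_i,\mu_i')$ is at least $\frac{1-\tau}2-2\epsilon$. The conditional flip probabilities $(1-g)/2$ thus average at most $\frac{1+\tau}4+\epsilon$. Azuma's inequality completes the proof. ∎

### C. Proof of Theorem 10(a)

Here $p_1>\frac14$. A rate above the stated bound corresponds to $r>\max\{0,6(\frac13-p_1)\}$. Choose $\sigma\in(0,\frac13)$ with $4(\frac13-p_1)<\sigma<\frac{2r}3$. Then choose positive constants $\epsilon,\theta,\eta$ with
$$\tfrac13-\tfrac\sigma4+2\epsilon<p_1,\qquad \tfrac{3\sigma}2+\theta^2\le(1-2\eta)r.$$
Let $E$ be the event that at most $(\frac13-\sigma)N$ of the $\mu_i$ are faint.

*(Case $\Pr(E)\ge\eta$.)* Apply Lemma 16 with $t=0$, $\tau=\frac13-\sigma$ and $\pi=2^{-rN}$. The fraction of flips is at most $\frac13-\frac\sigma4+2\epsilon$. Since $\Gamma$ is constant, the error is bounded away from zero.

*(Case $\Pr(E)<\eta$.)* The adversary leaves alone the positions with faint $\mu_i$ and the first $\lceil3\sigma N/2\rceil$ of the other positions. It multiplies the rest by fair signs.

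Given $(M,X^{i-1},Y^{i-1})$, the mean of $Y_i$ is faint at all but at most $\lceil3\sigma N/2\rceil$ positions. Since $1-h(\frac{1-\theta}2)\le\theta^2$,
$$I(M;Y)\le N-\sum_iH(Y_i\mid M,X^{i-1},Y^{i-1})\le(\tfrac{3\sigma}2+\theta^2)N+1.$$
By Fano's inequality, the decoder errs with probability at least $2\eta-o(1)$.

Outside $E$, fewer than $(\frac23-\frac\sigma2)N$ positions are randomized. Apart from an event of exponentially small probability, at most $(\frac13-\frac\sigma4+\epsilon)N$ of them are then flipped. The decoder therefore errs within the budget with probability at least $\eta-o(1)$. ∎

### D. Proof of Theorem 10(b)

Under either hypothesis, $r>C_0(p_1)$. By (1), there are $\alpha,q$ and $\epsilon,\gamma>0$ with
$$\alpha q+\tfrac{1-\alpha}4+3\epsilon<p_1,\qquad r-\alpha(1-h(q))\ge2\gamma.$$

Take $\theta=N^{-2}$, and modify the encoder of the live bits by replacing every faint conditional mean with $\theta$. The probability of each sequence, given the message, changes by a factor of at most $(\frac{1+\theta}{1-\theta})^N\le2$. The same is then true of every event under any attack. We may thus assume that no $\mu_i$ is faint.

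Flip the first $t=\lfloor\alpha N\rfloor$ bits independently with probability $q$. Except with exponentially small probability, this uses at most $(\alpha q+\epsilon)N$ flips. Moreover, $H(M\mid Y^t)\ge rN-t(1-h(q))\ge2\gamma N$.

Let $E$ be the event that the posterior probability of $M$ is at most $2^{-\gamma N}$. Given $Y^t$, at most $2^{\gamma N}$ messages fall outside $E$. Hence
$$H(M\mid Y^t)\le1+\gamma N+\Pr(E)(rN+1),$$
and so $\Pr(E)\ge\gamma/(2r)$ for large $N$.

Apply Lemma 16 with $\tau=0$ and $\pi=2^{-\gamma N}$. Now $\ln\Gamma$ is polynomial in $\log N$, while every subtracted term is $e^{-\Omega(N)}$. This gives the claimed bound. ∎

## Appendix C: Theorem 12

Independent flips with probability slightly below $p$ show that $C_d(p)\le1-h(p)$.

For the other direction, fix $R<1-h(p)$. Let $\lambda(x)=1+x\log p+(1-x)\log(1-p)$. This function is affine and decreasing, with $\lambda(p)=1-h(p)$ and $\lambda(\frac12)<0$. Choose $\epsilon>0$ with
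$$R+5\epsilon<1-h(p),\qquad \lambda\big((1-\epsilon)(\tfrac12-\epsilon)\big)<0,$$
and then take $d$ large.

*(The code.)* For each of $\lceil2^{nR}\rceil$ messages and each of $N=\lfloor n/d\rfloor$ blocks, draw a list $\mathcal C_t(m)$ of $d^2$ independent uniform words. In block $t$, the encoder sends a fresh uniform member of $\mathcal C_t(m)$. The *score* of $m$ on block $t$ is $d\lambda(x)$, where $x$ is the relative Hamming distance from $Y_t$ to $\mathcal C_t(m)$. The decoder maximizes the total score. The true message always scores at least $n(1-h(p))-O(1)$.

*(Short lists.)* For a fixed received block, $\mathbb E\,2^{\text{score}}\le d^2$ over the codebook. A given message therefore scores at least $(R+2\epsilon)n$ on a given prefix with probability at most $d^{2N}2^{-(R+2\epsilon)n}\le2^{-(R+\epsilon)n}$. By a union bound, with high probability no received prefix has more than $\lceil2/\epsilon\rceil$ such messages.

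*(Few bad blocks.)* Call block $t$ *bad* for $m\ne m'$ if some flip pattern moves more than a fraction $\epsilon$ of $\mathcal C_t(m)$ to within relative distance $\frac12-\epsilon$ of $\mathcal C_t(m')$. This has probability at most
$$2^d\,2^{d^2}\big(d^2e^{-2\epsilon^2d}\big)^{\epsilon d^2}\le2^{-d^2}.$$
The probability that some pair has more than $\epsilon N$ bad blocks is at most $2^{2n+N-\epsilon d^2N}=o(1)$. Fix a codebook with both properties.

*(Error probability.)* Let $m$ be sent. Condition on the transmission up to the end of some block, and let $m'\ne m$ be one of the at most $\lceil2/\epsilon\rceil$ messages whose score has reached $(R+2\epsilon)n$. In each later block the flips are fixed before the word is drawn. The conditional mean score of $m'$ is therefore negative unless the block is bad, and bad blocks contribute at most $\epsilon n$ in total. By Azuma's inequality, $m'$ gains at most $2\epsilon n$ more, except with probability $e^{-\Omega(n)}$.

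Take a union bound over prefix lengths and listed messages. Applied at the first block where a false message reaches $(R+2\epsilon)n$, it shows that every false message finishes with a score of at most $(R+4\epsilon)n+d$. This is below the score of the true message. ∎
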